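\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\TeV}{\ensuremath{\,{\rm TeV}}}
\newcommand{\GeV}{\ensuremath{\,{\rm GeV}}}
\newcommand{\rsm}{\ensuremath{R^{\rm SM}}}
\newcommand{\D}{\ensuremath{\mathcal{D}}}
\newcommand{\eps}{\epsilon}
\begin{document}

\begin{center}
\textbf{\large Spectrum-independent bounds for the distinction\\ of Higgs boson models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{0.4cm}
{\par\centering\textbf{\large Abstract}\vspace*{0.4cm}\par}
\noindent
{\small The ratio $R=BR(h\to b\bar b)/BR(h\to\tau^+\tau^-)$ has been tested as a
signal of supersymmetry in benchmark scenarios and parameter scans. We derive
analytic bounds valid for arbitrary ratios of the superpartner masses. We use
the one-loop effective Lagrangian for heavy superpartners, with $\tan\beta\ge5$
and Yukawa couplings not larger than one. If the electroweak vacuum is stable,
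the normalized Higgs couplings obey
$0.25<(\kappa_b-\kappa_V)/(\kappa_\tau-\kappa_V)<2.7$. This separates the MSSM
from the lepton-specific and flipped two-Higgs-doublet models, which $R$ alone
cannot do. We also obtain $|R/\rsm-1|\le\ell\,(0.5\TeV/M_A)^2$, where $\ell$ is one
for equal left- and right-handed sfermion masses and grows logarithmically with
their ratio. Weaker bounds are derived for a long-lived metastable vacuum.}

\vspace*{0.6cm}
If the couplings of the $125\GeV$ Higgs boson turn out to differ from those of
the Standard Model (SM), the next task will be to identify the model
responsible. Guasch, Hollik and Pe\~naranda~\cite{GHP} proposed for this purpose
the observable
\begin{equation}
R=\frac{BR(h\to b\bar b)}{BR(h\to\tau^+\tau^-)}\,,
\end{equation}
see also~\cite{BK}. At leading order it takes its SM value in two-Higgs-doublet
models (THDM) of types I and II. In the Minimal Supersymmetric Standard Model
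(MSSM) it is shifted by $\tan\beta$-enhanced loops. In the best of their four
scenarios, a $5.4\%$ measurement is sensitive to pseudoscalar masses $M_A$ up
to $1.8\TeV$. The analysis was updated for the observed Higgs mass
in~\cite{AGHP}, and the $b$ and $\tau$ couplings have been surveyed
numerically in~\cite{EMN,Kakizaki,Maayergi}, with a vacuum lifetime constraint
in~\cite{EMN}.

Two questions remain. First, $R\neq\rsm$ also occurs without supersymmetry
(SUSY), in the lepton-specific (type X) and flipped (type Y) THDM. Second,
benchmarks and scans show what the MSSM can do, whereas evidence against it
requires knowing what it cannot do. We address both questions by combining vacuum
stability with inequalities for the loop functions, in such a way that the
superpartner masses cancel. To our knowledge the resulting
bounds~(\ref{eq:main}), (\ref{eq:meta}), (\ref{eq:ceiling})
and~(\ref{eq:heavy}) are new.

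Let $\kappa_f$ and $\kappa_V$ be the couplings of $h$ to fermions and to weak bosons,
normalized to the SM, and let $\rho_f=\kappa_f/\kappa_V$. Along with
$R/\rsm=(\rho_b/\rho_\tau)^2$ we consider
\begin{equation}
\label{eq:Ddef}
\D=\frac{\kappa_b-\kappa_V}{\kappa_\tau-\kappa_V}=\frac{\rho_b-1}{\rho_\tau-1}\,.
\end{equation}
For couplings of the SM sign, $\rho_f$ is fixed by
$BR(h\to f\bar f)/BR(h\to WW^*)$, so the production rate and the total width
drop out of \D\ as they do from $R$. At tree level,
\begin{equation}
\label{eq:thdm}
\D=1\ \ \mbox{(types I, II)},\qquad \D=-\cot^2\!\beta\ \ \mbox{(X)},\qquad
\D=-\tan^2\!\beta\ \ \mbox{(Y)}.
\end{equation}
These sign patterns are well known~\cite{finger}, and a closely related ratio was
introduced in~\cite{CHLM} to measure the SUSY correction to the bottom mass. What
we need is the range of \D\ in the MSSM.

The enhanced corrections are resummed by the effective Lagrangian~\cite{eff}
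\begin{equation}
-{\cal L}=h_f\,\bar f_Rf_L\,(H_d^0+\eps_fH_u^{0*})+{\rm h.c.},\qquad
y_f\equiv\frac{\sqrt2\,m_f}{v}=h_f(c_\beta+\eps_fs_\beta)\,,
\end{equation}
with $f=b,\tau$, $v=246\GeV$, $s_\beta=\sin\beta$ and $c_\beta=\cos\beta$. The quantity
$\Delta m_f$ of~\cite{GHP} is $\eps_f\tan\beta$, and $h_f$ is negative when
$\Delta m_f<-1$. Rotating to the mass eigenstates gives
$\kappa_V=\sin(\beta-\alpha)$ and $\kappa_f=\kappa_V-\xi_f\cos(\beta-\alpha)$, where
\begin{equation}
\label{eq:xi}
\xi_f=\frac{h_f}{y_f}(s_\beta-\eps_fc_\beta)=(1-r_f)\tan\beta\,,\qquad
r_f=\frac{h_f\eps_f}{y_fs_\beta}\,.
\end{equation}
Thus $\D=\xi_b/\xi_\tau$ does not depend on the mixing angle $\alpha$ or on $M_A$.
These definitions imply
\begin{equation}
\label{eq:ident}
\frac{y_b}{h_b}-\frac{y_\tau}{h_\tau}=(\eps_b-\eps_\tau)s_\beta\,,\qquad
\D-1=\frac{h_b}{y_b}\,\frac{\eps_\tau-\eps_b}{s_\beta-\eps_\tau c_\beta}\,,
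\end{equation}
and the second identity also holds with $b\leftrightarrow\tau$, $\D\to1/\D$.

Our assumptions are the following. The soft terms and $\mu$ are real and flavour
diagonal, $\tan\beta\ge5$, and $|h_b|,|h_\tau|\le1$. We take the heavy SUSY limit, in
which $v$ and $M_A$ are negligible compared with the superpartner masses. The
ratios of these masses and all signs are free. The $\eps_f$ are computed at one loop,
corrections to the Yukawa couplings without $\tan\beta$ enhancement are dropped, and
the vacuum is analysed with the tree-level potential. For the numerical
constants we use the running couplings at $3\TeV$~\cite{AM},
\begin{equation}
\label{eq:input}
g_s^2=1.00,\quad g^2=0.40,\quad g'^2=0.133,\quad y_b=0.0130,\quad y_\tau=0.0103,
\end{equation}
and $h_t=0.83/s_\beta\le0.85$. We also write $g_1=g'$, $g_2=g$ and
$B=(g^2+g'^2)/8$.

In this limit the one-loop corrections $e_f=16\pi^2\eps_f$ are~\cite{GHP,eff,AS}
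\begin{align}
e_b={}&\tfrac83g_s^2\mu M_3\,I(m_Q,m_D,M_3)+h_t^2\mu A_t\,I(m_Q,m_U,\mu)
\nonumber\\
&-\tfrac32g^2\mu M_2\,I(m_Q,M_2,\mu)-\tfrac19g'^2\mu M_1\,I(m_Q,m_D,M_1)\nonumber\\
&-g'^2\mu M_1\left[\tfrac16I(m_Q,M_1,\mu)+\tfrac13I(m_D,M_1,\mu)\right],
\label{eq:eb}\\
e_\tau={}&-\tfrac32g^2\mu M_2\,I(m_L,M_2,\mu)+g'^2\mu M_1\,I(m_L,m_E,M_1)\nonumber\\
&+g'^2\mu M_1\left[\tfrac12I(m_L,M_1,\mu)-I(m_E,M_1,\mu)\right].
\label{eq:etau}
\end{align}
Here $m_{Q,U,D,L,E}$ are the third-generation soft masses. With
$P_i=1/(t+m_i^2)$, the loop function $I$ and a companion $J$ are
\begin{equation}
I(m_1,m_2,m_3)=\int_0^\infty\! dt\,t\,P_1P_2P_3\,,\qquad
J(m_1,m_2)=\int_0^\infty\! dt\,t^2P_1^2P_2^2\,.
\end{equation}

Perturbativity alone does not fix the sign of \D. Take $m_Q=m_D=m$, $M_3=2m$,
$\mu=-3m$, $A_t=0$, very large $M_{1,2}$, and $\tan\beta=80$. Then $\eps_b=-0.0287$,
$h_b\simeq-0.80$, $h_\tau\simeq0.82$ and $\D\simeq-0.77$, as in a type X model with
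$\tan\beta\simeq1.14$. We will show that every such point has a deeper vacuum that breaks
charge or colour.

We begin with three inequalities. For positive masses and $\sigma=m_1+m_2$,
\begin{equation}
\label{eq:loop}
m_3I\le\sqrt J\le\frac{2}{\sqrt3\,\sigma}\,,\qquad m_2m_3I\le1\,,\qquad
\sigma^2I\le2+\frac{\sigma}{2m_3}\,.
\end{equation}
The bound $m_3I\le\sqrt J$ is the Cauchy--Schwarz inequality, since
$\int dt\,P_3^2=1/m_3^2$. With $u=|\ln(m_1/m_2)|$, integration gives
$\sigma^2J=(\cosh u-u/\sinh u)/(\cosh u-1)$. This is at most $4/3$ if
$3u-(4-\cosh u)\sinh u\ge0$, which holds because the left side vanishes at $u=0$ and
has derivative $2(\cosh u-1)^2$. The second inequality follows from $tP_1\le1$ and
Cauchy--Schwarz. For the third, note that $1/(P_1P_2)=(t-m_1m_2)^2+t\sigma^2$. This is
always at least $t\sigma^2$, and it is at least $(t+\sigma^2/4)^2$ for $t\ge\sigma^2/4$.
Splitting the integral at that point gives
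$\sigma^2I\le\ln(1+\sigma^2/4m_3^2)+2$, and $\ln(1+x^2)\le x$ for $x\ge0$ completes the
argument.

Next we bound the trilinear couplings in terms of the same sum $\sigma$. Constraints
from charge and colour breaking have a long history~\cite{CLM}. Their relevance
at large $\mu\tan\beta$~\cite{RS,Hollik} and for radiatively generated
masses~\cite{BFPT} is known. Essentially the two Higgs directions used below were
studied for sbottoms in~\cite{Hollik}, with equal left- and right-handed fields.
Here the ratio of the two fields is adapted to their masses.

In the heavy SUSY limit the Higgs mass terms are negligible and the electroweak
vacuum lies at the origin. Write the potential as $V=V_2+V_3+V_4$ according to
degree, and let $\Sigma=\sum_i|\phi_i|^2$. We call the vacuum \emph{stable} if it is
the global minimum, and \emph{long-lived} if the bounce action satisfies the usual
condition $S_E\ge400$~\cite{EMN}. For all field values one then has
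\begin{equation}
\label{eq:pos}
V_2+\eta V_3+V_4+\delta\,\Sigma^2\ge0\,,\qquad
(\eta,\delta)=\begin{cases}(1,\,0)&\mbox{stable,}\\(8/9,\,0.1)&\mbox{long-lived.}\end{cases}
\end{equation}
The first case is immediate. For the second we use the fact that $S_E$ is the
minimum of $K^2/(4|U|)$ over configurations with $U<0$, where
$K=\int d^4x\,|\partial\phi|^2$ and $U=\int d^4x\,V$~\cite{CGM}. Trial configurations
therefore bound $S_E$ from above, as exploited for the MSSM in~\cite{Dasgupta}.
For $\phi_i\,e^{-x^2}$ one finds $K=\pi^2\Sigma$ and $U=\pi^2(V_2/4+V_3/9+V_4/16)$. The
condition $U+K^2/1600\ge0$ becomes
$4V_2+\frac{16}9V_3+V_4+\frac{\pi^2}{100}\Sigma^2\ge0$, and the rescaling
$\phi\to2\phi$ gives~(\ref{eq:pos}).

Now switch on the neutral Higgs fields and one sfermion pair, with moduli
$H_u,H_d,\phi_1,\phi_2$. The doublet sfermion $\phi_1$ and the conjugate singlet $\phi_2$ have
soft masses $m_1,m_2$. Their charges $(T_3,Y_1,Y_2)$ are $(\frac12,\frac16,-\frac23)$,
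$(-\frac12,\frac16,\frac13)$ and $(-\frac12,-\frac12,1)$ for $f=t,b,\tau$. Their trilinear
couplings to $H_u$ and $H_d$ are $(a_u,a_d)=h_t(A_t,-\mu)$ for stops and $h_f(-\mu,A_f)$
otherwise. We choose the signs of the fields so that both cubic terms are negative,
and set $\phi_1^2=ps^2$, $\phi_2^2=(1-p)s^2$ with $p=m_2/\sigma$. Then
\begin{align}
V_2&=m_1m_2\,s^2,\qquad
V_3=-\frac{2\sqrt{m_1m_2}}{\sigma}\,\big(|a_u|H_u+|a_d|H_d\big)s^2,\nonumber\\
V_4&=h_f^2H_f^2s^2+B(H_u^2-H_d^2)^2+d\,(H_u^2-H_d^2)s^2+q\,s^4,
\end{align}
where $H_t=H_u$, $H_b=H_\tau=H_d$, and
\begin{align}
d&=p\,d_1+(1-p)d_2\,,\qquad d_1=\tfrac12(g'^2Y_1-g^2T_3)\,,\qquad d_2=\tfrac12g'^2Y_2\,,
\nonumber\\
q&=h_f^2p(1-p)+\frac{g^2}8p^2+\frac{g'^2}2\big[Y_1p+Y_2(1-p)\big]^2
+\frac{g_s^2}6(2p-1)^2 .
\end{align}
The last term is absent for staus. At the largest allowed Yukawa couplings $q$ is
$0.196-0.018p+0.040p^2$ for stops, $0.174+0.326p-0.281p^2$ for sbottoms and
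$0.067+0.800\,p(1-p)$ for staus. Hence $q\le0.27$ for all mass ratios, and also $d\le0.112$.

Along $H_u=H_d=H$, and along $H_u=H$, $H_d=0$, the left side of~(\ref{eq:pos}) has the form
\[
s^2\big(m_1m_2-2\eta\,a\sqrt{m_1m_2}\,H/\sigma+C_1H^2\big)+C_2H^4+(q+\delta)s^4 .
\]
In the first direction $(a,C_1,C_2)=(|a_u|+|a_d|,\,h_f^2+4\delta,\,4\delta)$. In the second,
for $f=b,\tau$, it is $(|h_f\mu|,\,d+2\delta,\,B+\delta)$. Take
$s^2=H^2\sqrt{C_2/(q+\delta)}$, or $s\to0$ if $C_2=0$. After division by $s^2$ a quadratic
in $H$ remains, and it is non-negative only if
$\eta^2a^2/\sigma^2\le C_1+2\sqrt{C_2(q+\delta)}$. We conclude that
\begin{equation}
\label{eq:ccb}
|h_f|\big(|\mu|+|A_f|\big)\le k_f\,\sigma\quad(f=t,b,\tau),\qquad
|h_f\mu|\le k'\sigma\quad(f=b,\tau),
\end{equation}
with the constants
\begin{center}
\begin{tabular}{l|cccc}
&$k_t$&$k_{b,\tau}$&$k'$&$C_t$\\\hline
stable&$0.85$&$|h_{b,\tau}|$&$0.62$&$0.565$\\
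long-lived&$1.55$&$1.66$&$1.02$&$1.56$
\end{tabular}
\end{center}
The last column bounds the stop term of~(\ref{eq:eb}). Indeed, put
$x=h_t|\mu|/(m_Q+m_U)$. By~(\ref{eq:ccb}) and the third inequality in~(\ref{eq:loop}), the
modulus of this term is at most $(k_t-x)(2x+h_t/2)\le\frac12(k_t+h_t/4)^2\le C_t$.

The other terms of~(\ref{eq:eb}) and~(\ref{eq:etau}) are covered by the first inequality
in~(\ref{eq:loop}) if they contain two sfermions, and by the second if they contain one.
With $x_b=|\mu|/(m_Q+m_D)$ and $x_\tau=|\mu|/(m_L+m_E)$,
\begin{align}
&|e_b|\le3.10\,x_b+C_t+0.667\,,\qquad |e_\tau|\le0.154\,x_\tau+0.733\,,\nonumber\\
&|e_b-e_\tau|\le3.10\,x_b+0.154\,x_\tau+C_t+0.733\,.
\label{eq:ebounds}
\end{align}
The coefficients of $x_b$ and $x_\tau$ are $\frac2{\sqrt3}(\frac83g_s^2+\frac19g'^2)$ and
$\frac2{\sqrt3}g'^2$. The constants are $\frac32g^2+\frac12g'^2$ and $\frac32g^2+g'^2$. They do
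not add up in the difference, because $I>0$: the two wino terms enter with opposite
signs, and the bino--higgsino terms enter with weights $-\frac16,-\frac13,-\frac12,+1$.
Since $|h_f|x_f\le k'$, it also follows that
\begin{equation}
\label{eq:r}
\begin{array}{lll}
|r_b|\le1.57\,,\quad&|r_\tau|\le0.53\qquad&\mbox{(stable)},\\
|r_b|\le2.69\,,&|r_\tau|\le0.56&\mbox{(long-lived)}.
\end{array}
\end{equation}

We can now treat the light Higgs boson. For a stable vacuum~(\ref{eq:ccb}) gives
$x_f\le\min(1,\,0.62/|h_f|)$, so that
\begin{equation}
\label{eq:diff}
|e_b-e_\tau|\le\min\Big(3.10,\ \frac{1.93}{|h_b|}\Big)+1.46\,.
\end{equation}
Moreover $|\eps_f|\le0.028$ and $s_\beta-\eps_fc_\beta\ge0.975$. By~(\ref{eq:xi}), \D\ then
has the sign of $h_bh_\tau$. If this sign were negative, the first identity
in~(\ref{eq:ident}) would require
\begin{equation}
\label{eq:need}
|e_b-e_\tau|\ge16\pi^2\Big(\frac{y_b}{|h_b|}+\frac{y_\tau}{|h_\tau|}\Big)
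>\frac{2.05}{|h_b|}+\frac{1.62}{|h_\tau|}\,,
\end{equation}
which contradicts~(\ref{eq:diff}). Hence $\D>0$. The second identity
in~(\ref{eq:ident}) and its mirror image give
\[
|\D-1|\le\frac{1.93+1.46}{2.05\times0.975}<1.7\,,\qquad
|\D^{-1}-1|\le\frac{3.10+1.46}{1.62\times0.975}<3\,.
\]
We arrive at our main result: \emph{under the stated assumptions, every spectrum with a
stable vacuum satisfies}
\begin{equation}
\label{eq:main}
0.25<\D<2.7\,.
\end{equation}
For a long-lived vacuum, $\D=(1-r_b)/(1-r_\tau)$ and~(\ref{eq:r}) give instead
\begin{equation}
\label{eq:meta}
-3.9<\D<8.4\,.
\end{equation}

Comparison with~(\ref{eq:thdm}) shows that the stable MSSM has no overlap with types X
and Y, whatever their $\tan\beta$, apart from the point $\rho_b=\rho_\tau=1$. A value $\D\ne1$ inside
the window~(\ref{eq:main}) singles out the MSSM against all four types. A value outside it
excludes the stable MSSM for all the spectra considered at once. The wider
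window~(\ref{eq:meta}) still has no overlap with type Y for $\tan\beta\ge2$, but it does not
exclude type X. Measuring \D\ of course requires a visible deviation from the SM. In the plane
$(\rho_\tau-1,\rho_b-1)$ the window~(\ref{eq:main}) is a double wedge, and any type X or Y point
lies at a distance of at least $\max(0.24\,|\rho_\tau-1|,\,0.34\,|\rho_b-1|)$ from it. This sets
the accuracy needed.

The margin between~(\ref{eq:diff}) and~(\ref{eq:need}) is at least $7\%$ in the extreme case
$|h_\tau|=1$. It is at least $30\%$ for $|h_\tau|\le0.6$, that is, for
$\tan\beta/(1+\Delta m_\tau)\lesssim58$. Two-loop corrections to $\eps_b$ are typically of order
$10\%$~\cite{NS}, and $g_s^2/y_b$ varies by about $\pm4\%$ between $1$ and $10\TeV$~\cite{AM}.
Close to $|h_\tau|=1$ the positivity of \D\ should therefore be read as a one-loop statement.

The direction $H_u=H_d$ is the one more sensitive to loop corrections~\cite{Hollik} and to a
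finite $M_A$, but the sign of \D\ hardly relies on it. Along $H_d=0$, where the neglected Higgs
mass is only of order $M_Ac_\beta$, stops have $C_1=h_t^2+d\le0.68$ and $C_2=B$. Stability then
gives $h_t|A_t|\le0.975\,\sigma$, and by the first inequality in~(\ref{eq:loop}) the stop term is
at most $0.96$. This direction alone thus yields
$|e_b-e_\tau|\le1.93/|h_b|+0.10/|h_\tau|+1.70$. That is enough to contradict~(\ref{eq:need}), and
so to force $h_bh_\tau>0$, whenever $|h_b|,|h_\tau|\le0.95$.

We turn to the reach of $R$ in $M_A$. To leading order in $v^2/M_A^2$ and $\cot\beta$, the
decoupling formula for the mixing angle~\cite{GH} gives
\begin{equation}
\label{eq:Rdec}
\frac{R}{\rsm}-1=2(\xi_b-\xi_\tau)\,\frac{(m_h^2+M_Z^2)\cot\beta-\lambda_7v^2}{M_A^2}\,.
\end{equation}
Here $2\lambda_7$ is the loop-induced coefficient of $H_u^3H_d$ in the potential of the real neutral
fields. Loop terms suppressed by $\cot\beta$ are kept only through $m_h$. The matching of
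$\lambda_7$ is known~\cite{match}, and we rederive it in a form that is easy to bound.

Up to terms in $H_d^2$, a sfermion pair with $N_f$ colours adds to the potential
\[
\frac{N_f}{16\pi^2}\int\! dt\,t\,
\ln\big[(t+m_1^2+c_1H_u^2)(t+m_2^2+c_2H_u^2)-(a_uH_u+a_dH_d)^2\big].
\]
For stops $0<c_i=h_t^2+d_i\le0.68$, and otherwise $0<c_i=d_i\le0.112$. The slope of the scalar
two-point function at zero momentum is $J/2$, so the pair also induces a kinetic mixing
$2z\,\partial H_u\partial H_d$ with $z=N_fa_ua_dJ/32\pi^2$. The shift $H_u\to H_u-zH_d$ removes it,
leaves $\eps_f$ unchanged at this order, and adds $-2Bz$ to $\lambda_7$. Altogether,
\begin{equation}
\label{eq:l7f}
16\pi^2\lambda_7^{f}=N_fa_ua_d\Big[\int\! dt\,t\,P_1P_2\,
\big(c_1P_1+c_2P_2-a_u^2P_1P_2\big)-BJ\Big].
\end{equation}
Put $w=\frac12\ln(m_1/m_2)$ and $\ell_f=w\coth w$, and let $\ell$ be the largest of
$\ell_t,\ell_b,\ell_\tau$. It equals $1$, $1.10$ and $1.41$ for mass ratios $1$, $3$ and $10$. The
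integrals are
\begin{align*}
&\sigma^2\!\int\! dt\,t\,P_1P_2(P_1+P_2)=4\ell_f\,,\\
&\sigma^4\!\int\! dt\,t\,P_1^2P_2^2=4\ell_f-2+\frac{2(\ell_f-1)}{\sinh^2w}\le4\ell_f-\frac43\,,
\end{align*}
where we used $\ell_f-1\le w^2/3$. Let $k$ be the largest value of $k_f$ in the relevant entry of the table.
By~(\ref{eq:ccb}), $|a_ua_d|\le k^2\sigma^2/4$ and $|a_u^3a_d|\le27k^4\sigma^4/256$. The positive
terms in the bracket of~(\ref{eq:l7f}) thus contribute at most $N_fk^2\ell\max c_i$ in modulus.
The negative ones contribute at most $N_f[\frac{27}{64}k^4(\ell-\frac13)+\frac13k^2B]$, which is below
$\frac{27}{64}N_fk^4\ell$. Therefore
\begin{equation}
16\pi^2|\lambda_7^f|\le N_f\,\ell\,\max\big(c_1k^2,\ c_2k^2,\ \tfrac{27}{64}k^4\big).
\end{equation}

Charginos and neutralinos add $-(16\pi^2)^{-1}\int dt\,t\,(2\ln F_C+\ln|F_N|^2)$ to the
potential. Again up to terms in $H_d^2$, their normalized mass determinants are
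\begin{align*}
F_C&=1+g^2(tH_u^2-2\mu M_2H_uH_d)P_\mu P_{M_2}\,,\\
F_N&=1-(i\sqrt t\,H_u^2+2\mu H_uH_d)P_\mu\sum_{j=1,2}\frac{g_j^2}{2(M_j-i\sqrt t)}\,.
\end{align*}
Expanding, and treating the kinetic mixing as before, we get
\begin{align}
16\pi^2\lambda_7^\chi={}&-\mu\int\! dt\,t^2P_\mu^2\Big[2g^4M_2P_{M_2}^2
+\sum_{i,j=1,2}g_i^2g_j^2M_iP_{M_i}P_{M_j}\Big]\nonumber\\
&+B\mu\big[3g^2M_2J(\mu,M_2)+g'^2M_1J(\mu,M_1)\big].
\end{align}
By~(\ref{eq:loop}), $|\mu M_i|J(\mu,M_i)\le1/3$. For $i\ne j$ we use $tP_{M_j}\le1$ and
$|\mu M_i|I(\mu,\mu,M_i)\le1/\sqrt3$. This gives
\[
16\pi^2|\lambda_7^\chi|\le g^4+\tfrac13g'^4+\tfrac2{\sqrt3}g^2g'^2
+B\big(g^2+\tfrac13g'^2\big)<0.26\,.
\]
The sum of all contributions is $|\lambda_7|\le0.022\,\ell$ for a stable vacuum and
$|\lambda_7|\le0.13\,\ell$ for a long-lived one.

It remains to bound $\Delta\xi=|\xi_b-\xi_\tau|$. From~(\ref{eq:xi}) and~(\ref{eq:r}),
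$|\xi_b|\le77$ and $|\xi_\tau|\le97.2$. For a stable vacuum with $\D\le1$, (\ref{eq:main}) gives
$\Delta\xi\le0.75\,|\xi_\tau|$, so $\Delta\xi\le73$ and $\Delta\xi\cot\beta\le1.15$. For $\D>1$ it gives
$\Delta\xi\le0.63\,|\xi_b|\le49$, while $\Delta\xi\cot\beta=|r_b-r_\tau|\le2.10$. For a long-lived
vacuum, $\Delta\xi\le175$ and $\Delta\xi\cot\beta\le3.25$. Inserting these values in~(\ref{eq:Rdec}),
with $m_h^2+M_Z^2=0.024\TeV^2$, we obtain
\begin{equation}
\label{eq:ceiling}
\Big|\frac{R}{\rsm}-1\Big|\le\ell\,\frac{\Lambda^2}{M_A^2}\,,\qquad
\Lambda^2=\begin{cases}0.25\TeV^2&\mbox{stable,}\\3.0\TeV^2&\mbox{long-lived.}\end{cases}
\end{equation}

An observed deviation is thereby turned into an upper limit on $M_A$. With a stable vacuum,
$5.4\%$ requires $M_A\le2.2\sqrt\ell\TeV$ and $1\%$ requires $M_A\le5\sqrt\ell\TeV$. With a long-lived
vacuum the limits are $7.5\sqrt\ell\TeV$ and $18\sqrt\ell\TeV$. The benchmark reach of $1.8\TeV$
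in~\cite{GHP} is close to the first of these numbers. The difference of about $1\%$ between the
normalized $b\bar b$ and $\tau^+\tau^-$ widths found at $M_A=6\TeV$ in~\cite{EMN}, where metastability
is allowed, lies between our two ceilings for $\ell=1$. These comparisons are only indicative, since those
points do not meet all of our assumptions. We do not claim that the end points of our bounds are
attained. Imposing the predicted Higgs mass, flavour data and direct searches can only narrow the
allowed ranges.

Finally, the couplings of the pseudoscalar to $b$ and $\tau$, normalized to the SM, are the $\xi_f$
themselves. Its ratio of branching ratios is therefore $R(A)/\rsm=\D^2$, and the same holds for the heavy
scalar up to terms of order $v^2/M_A^2$. For a stable vacuum,
\begin{equation}
\label{eq:heavy}
\frac1{16}<\frac{R(A)}{\rsm}<7.3\,.
\end{equation}
Types X and Y predict $\cot^4\!\beta$ and $\tan^4\!\beta$, which lie outside this range for $\tan\beta\ge2$.
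This test needs no deviation in the couplings of the light boson.

In conclusion, vacuum stability limits $\mu$ and the trilinear couplings by the sum of the two sfermion
masses, and the dominant loop functions are limited by the inverse of the same sum. The $b$ and $\tau$
couplings of the heavy-SUSY MSSM can therefore be bounded without choosing a scenario. With a stable vacuum
their deviations have the same sign and a ratio between $0.25$ and $2.7$. This extends the distinction
of~\cite{GHP} from types I and II to all four THDM types with natural flavour conservation, although the MSSM
remains degenerate with types I and II when $\eps_b=\eps_\tau$. The same estimates cap the reach of $R$ in
$M_A$ and confine $R$ for the heavy bosons to a fixed interval. Extending the bounds to two loops, and to
superpartners as light as the heavy Higgs bosons, remains open.

\end{document}
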